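# Master-Slave Scheme and Antimonotonicity at Arbitrarily Weak Forcing in the Braiman and Goldhirsch Method

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

This report proves that a periodically perturbed chaotic logistic map both creates and destroys infinitely many periodic orbits as the amplitude of a fixed waveform grows through any interval $(0,\alpha_0)$. For the map $4z(1-z)$, this happens for every non-constant waveform that keeps the critical orbits bounded, whatever its period. For almost every chaotic logistic map, it happens for every nonzero waveform of zero mean. If that map has a single band, it happens for all waveforms of a given period, except possibly the multiples of finitely many.

PACS number(s): 05.45.-a, 05.45.Gg

&nbsp;

The method of Braiman and Goldhirsch (BG) [1] tames chaos by adding a weak periodic signal, without the feedback required by Ott, Grebogi and Yorke [2]. For the logistic map it reads

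$$z_{n+1}=rz_n(1-z_n)-\alpha y_n,\qquad y_{n+p}=y_n. \tag{1}$$

Su, Chen and Hsu [3] split Eq. (1) into a master equation, which is the $p$-step map, and $p-1$ slave equations. For $r=4$, $\alpha=1$ and $y=\{a,0.2\}$, they observed numerically that periodic orbits are both created and destroyed as $a$ varies. They attributed this *antimonotonicity* to the several critical points of the master map. That argument shows that the anomalous response is possible, but it cannot tell when it occurs. A constant waveform, regarded as having period $p$, gives a master map of the same degree and a monotone family.

Antimonotonicity near homoclinic tangencies of planar maps was studied by Kan, Koçak and Yorke [4]. For interval maps, Dawson et al. [5,6] conjectured that it occurs generically when two critical points lie in a chaotic attractor, and supported this by a heuristic mechanism and by numerics; see also [7]. Bruin and van Strien [8] showed that the entropy of a polynomial can depend non-monotonically on one critical value when the others are suitably chosen. In the opposite direction, the unforced logistic family is monotone [9], as are certain families with one free critical point [10], and the period-2 master maps have connected level sets of entropy [11].

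These results do not decide what a prescribed non-constant waveform does at small amplitude, and a statement about generic families would not decide it either. In this report we answer the question by explicit conditions on the waveform.

We first set up the scheme for a general period. With $x=r(\frac12-z)$, $c=r/2-r^2/4$ and $t=r\alpha$, Eq. (1) becomes

$$x_{n+1}=g_n(x_n),\qquad g_n(x)=f(x)+ty_n,\qquad f(x)=x^2+c .$$

The master map of phase $l$ is $F_l=g_{l+p-1}\circ\cdots\circ g_l$. The critical orbit of phase $l$ is given by $x^l_0=0$ and $x^l_{m+1}=g_{l+m}(x^l_m)$. For any orbit segment $x_1,\dots,x_M$, put

$$D_m=\prod_{k=1}^{m-1}2x_k,\qquad A_m=\sum_{k=1}^{m-1}\frac{|D_k|}{|x_k|}.$$

A superscript $l$ refers to the critical orbit of phase $l$, a bar to the unforced critical orbit, and a dot to $d/dt$. As long as $D^l_m\ne0$, the chain rule gives

$$\dot x^l_m=D^l_mS^l_m,\qquad S^l_m=\sum_{k=1}^m\frac{y_{l+k-1}}{D^l_k}. \tag{2}$$

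Our conditions involve only the $p$-periodic sequence

$$\tau_l=\sum_{k\ge1}\frac{y_{l+k-1}}{\bar D_k}. \tag{3}$$

By a *window* we mean an interval of amplitudes on which an iterate of a master map is $C^2$-close to the family

$$X\mapsto X^2+\sigma,\qquad |X|\le3,\quad -3\le\sigma\le1,$$

after a linear rescaling of $x$ and an affine rescaling of $t$. The tolerance may be fixed as small as we like. At $\sigma=1$ there is no periodic orbit, at $\sigma=-3$ there is a full horseshoe, and no periodic orbit can enter through $X=\pm3$. In between there are stable cycles, so BG control is achieved in every window.

A window is *creating* if $\sigma$ decreases with $\alpha$, and *destroying* if it increases. We call Eq. (1) *antimonotone at zero amplitude* if every interval $(0,\alpha_0)$ contains windows of both kinds. We call $r\in(3,4]$ *chaotic* if $f$ has no attracting cycle. Such $r$ have positive Lebesgue measure [12].

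**Theorem.**

*(I) For almost every chaotic $r$, the following holds for all $p$ and $y$. The series (3) converge, and the linear map $y\mapsto\tau$ is invertible. Let $B$ be the number of bands of the unforced attractor. Then Eq. (1) is antimonotone at zero amplitude if $\tau$ takes both signs, or if $\tau_i$ and $\tau_j$ are nonzero and unequal for some integers $i\equiv j \pmod B$.*

*In particular, this holds for every nonzero waveform of zero mean. If $p$ is prime to $B$, it holds for every $y\in\mathbb R^p$ outside $2^p-1$ lines through the origin, one of which consists of the constants.*

*(II) Let $r=4$ and $y\neq0$, so that $\tau_l=y_l-\sum_{k\ge1}4^{-k}y_{l+k}$. The critical orbits are bounded for all small $\alpha>0$ if and only if every $\tau_l$ is positive. For such a waveform, Eq. (1) is antimonotone at zero amplitude if and only if $y$ is not constant. If $y$ has least period $p\ge2$, windows of both kinds occur at amplitudes $(K+o(1))4^{-pn}$ as $n\to\infty$, for some $K>0$.*

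We prove three lemmas common to both parts and then verify their hypotheses. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants along the sequence under discussion, and $a\ll b$ means $a/b\to0$.

Avila and Moreira [13] proved that, for almost every chaotic $r$, the map $f$ has an absolutely continuous invariant probability $\mu$, the orbit of $0$ is equidistributed for $\mu$, and

$$\lim_{m\to\infty}\frac1m\log|\bar D_m|=\chi=\int\log|2x|\,d\mu>0. \tag{4}$$

Such a map is only finitely renormalizable. We call these $r$ *typical*. In the lemmas, either $r$ is typical, or $r=4$ and all $\tau_l>0$. In both cases every periodic orbit of $f$ is repelling, and we have the following standard facts [14].

**(F1)** For each $\delta>0$ there are $C_\delta>0$ and $\lambda_\delta>1$ such that an orbit avoiding $(-\delta,\delta)$ for $k$ steps has derivative of modulus at least $C_\delta\lambda_\delta^k$. This is Mañé's theorem. It persists for forced orbits with small $t$, as one sees by cutting them into blocks of fixed length.

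**(F2)** There are a compact interval $J$ and a fixed point $q$ of $f^B$ in its interior, not on the orbit of $0$, with two properties. For every interval $I\subset J$, the image $f^{Bk}(I)$ contains $0$ and $q$ for all large $k$. For small $t\ge0$, the point $x^l_m$ lies in $J$ if $B$ divides $m$, and is bounded away from $0$ otherwise.

For typical $r$, the last renormalization $f^B$ is conjugate to a tent map of slope greater than $\sqrt2$. We take $J$ slightly smaller than its restrictive interval, so that $f^B$ maps $J$ into its interior. For $r=4$ we take $B=1$, $J=[-2,2]$ and $q=-1$. That the critical orbits then stay in $J$ is checked in the proof of (II).

The first lemma is a distortion estimate of a familiar type [15].

**Lemma 1.** *Let $x_1,\dots,x_M$ be a segment with $\sum_k1/|D_k|\le C$. Let $\tilde x_k$ be another segment whose initial point and additive constants differ from those of the first by at most $\epsilon$. If $\epsilon A_M$ is small enough, depending only on $C$, then for $k\le M$*

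$$|\tilde x_k-x_k|\le2C\epsilon|D_k|,\qquad \sum_{h<k}\Big|\frac{\tilde x_h}{x_h}-1\Big|\le2C\epsilon A_k .$$

*In particular, $D_k$ and $A_k$ change by factors $1+O(\epsilon A_M)$.*

*Proof.* The numbers $u_k=|\tilde x_k-x_k|/|D_k|$ satisfy $u_1\le\epsilon$ and

$$u_{k+1}\le u_k\Big(1+\frac{u_k|D_k|}{2|x_k|}\Big)+\frac{\epsilon}{|D_{k+1}|}.$$

If $u_h\le2C\epsilon$ for $h\le k$, then $u_{k+1}\le C\epsilon\exp(C\epsilon A_M)\le2C\epsilon$. This proves the first bound, and the second follows by summation. ∎

We call a sequence of segments *regular* if, for one constant $C$,

$$|D_k|\ge C^{-1}\exp(k/C),\qquad A_k\le C|D_k|^{3/2}\qquad(k\le M).$$

By (F1), segments that stay outside a fixed neighbourhood of $0$ before their last point are regular. Regularity passes to the nearby segments of Lemma 1. For regular critical segments with $t\to0$ and $M\to\infty$, dominated convergence gives $S^l_M\to\tau_l$. The same holds for the sum (2) formed along a nearby segment with $\epsilon\to0$.

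The second lemma shows that the sign of $S$ determines the kind of window. Its proof is the one-dimensional form of the rescaling at a homoclinic tangency [16].

**Lemma 2.** *Consider a sequence of parameter intervals $W\subset[0,\infty)$ tending to $0$, and times $m$ with $D^i_m\neq0$ on $W$. Suppose that $x^i_m(W)$ has length bounded below and that $\min_W|\dot x^i_m|\to\infty$. Then eventually $W$ contains destroying windows if $S^i_m>0$, and creating windows if $S^i_m<0$.*

*Proof.* By (F2) we may add fewer than $B$ steps and assume that $B$ divides $m$. This preserves the hypotheses and the sign of $S$.

Fix an integer $k$ and a finite set of points $\xi\in J$ with $f^{Bk}(\xi)=q$, so dense that one of them always lies in the middle third of $x^i_m(W)$. Increasing $k$ by less than $p$, we arrange that $m+Bk=nBp$ for an integer $n$. Let $G_t=F_i^B$, and let $q(t)$ be its fixed point continuing $q$, with multiplier $\Lambda(t)$.

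The orbit of $\xi$ avoids $0$. Hence $\xi$ has a continuation $\xi(t)$, with $\dot\xi=O(1)$, that the next $Bk$ maps send to $q(t)$. At some interior point $t_*$ of $W$ we have $x^i_m=\xi(t_*)$. There the number

$$\omega=(\dot x^i_m-\dot\xi)/D^i_m$$

is nonzero and has the sign of $S^i_m$. We now fix $W$ and $t_*$.

Let $\Phi_t$ be the Poincaré function at $q(t)$, defined by $\Phi_t(0)=q(t)$, $\Phi_t'(0)=1$ and $G_t(\Phi_t(v))=\Phi_t(\Lambda(t)v)$. By (F2), $\Phi_0$ has a real zero, which is simple because $0$ is not periodic. It continues to a simple zero $v(t)$ of $\Phi_t$ for small $t$.

Near $(x,t)=(0,t_*)$ we can write $G_t^n(x)=\Phi_t(U(x^2,t))$. At $(0,t_*)$ we have $U=0$, $\partial_1U\ne0$ and $\partial_2U=\omega\,\partial_1U$. Consequently

$$G_t^{n+h}(x)=\Phi_t\big(\Lambda(t)^hU(x^2,t)\big).$$

For large $h$, choose $t_h=t_*+O(|\Lambda(t_*)|^{-h})$ with $\Lambda(t_h)^hU(0,t_h)=v(t_h)$. Set

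$$R_h=\Phi'_{t_h}(v(t_h))\,\Lambda(t_h)^h\,\partial_1U(0,t_*).$$

Since $|R_h|$ grows exponentially, Taylor expansion gives

$$R_h\,G^{n+h}_{t_h+s/R_h^2}(X/R_h)\longrightarrow X^2+\omega s .$$

The convergence is locally uniform in complex $(X,s)$, and therefore holds in $C^2$. This gives windows of the stated kind. ∎

The third lemma is the main step. It produces both signs of $S$ from one collision between critical points of different phases.

**Lemma 3.** *Let $\tau_i\tau_j\ne0$. Suppose that, along a sequence $t_0\to0^+$, the critical orbit of each phase $l$ has a regular segment of length $M_l$. Put $N=M_i$ and $D=|D^i_N|$, and suppose that*

$$x^i_N=0,\qquad i+N\equiv j\pmod p,\qquad t_0D^2\to\infty,\qquad |D^l_{M_l}|\gtrsim D\ \text{ for all } l.$$

*Suppose also that one of the following holds:*

*(a) $|D^j_{M_j}|\gg D$;*

*(b) $|D^j_{M_j}|\asymp D$ and $1/D\ll|x^j_{M_j}|\ll1$.*

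*Then eventually the interval $|t-t_0|\le D^{-2}$ contains windows of both kinds.*

*Proof. Step 1: both signs appear.* In case (a), shorten the segment of phase $j$ if necessary, so that also $|D^j_{M_j}|\lesssim D^{5/4}$. Then $A^i_N$ and $A^j_{M_j}$ are $o(D^2)$ in both cases.

Write $t=t_0+s/D^2$ with $|s|\le1$. Lemma 1 and Eq. (2) give

$$x^i_N=O(1/D),\qquad 2x^i_ND^i_N=(2\tau_i+o(1))s .$$

The next point $x^i_{N+1}$ lies within $O(D^{-2})$ of $x^j_1(t_0)$. By Lemma 1, the orbit follows the segment of phase $j$ until the time $m=N+M_j$. Splitting the sum (2) at $N$, we obtain, for $s$ bounded away from $0$,

$$S^i_m=\tau_i+\frac{\tau_j}{2\tau_i s}+o(1),\qquad |D^i_m|\asymp|D^j_{M_j}|. \tag{5}$$

For a small fixed $\eta>0$, we thus have $S^i_m>2$ on one of the two intervals $\eta\le\pm s\le2\eta$, and $S^i_m<-2$ on the other.

Let $W$ be either of the corresponding intervals of $t$. We shall expand the image of a part of $W$ to a definite length while changing $S^i$ by only $o(1)$. Lemma 2 then finishes the proof. Following Benedicks and Carleson [17], we treat separately the returns close to $0$ and the flights between them.

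*Step 2: close returns.* Let $1/D\le\rho\le1$, and consider points of phase $l$ with $\rho/2\le|x|\le\rho$. Let $\Pi_h$ be the derivative of their next $h$ steps. We claim that for some $k$, the same for all these points and all $|t-t_0|\le D^{-2}$,

$$|\Pi_k|\gtrsim\min(\rho D,\rho^{-1/3}),\qquad \sum_{h=1}^k\frac1{|\Pi_h|}\lesssim\frac1\rho. \tag{6}$$

Take the largest $k\le M_l$ for which $\rho^2A^l_k(t_0)$ is below a small fixed constant. Lemma 1, with $\epsilon=O(\rho^2)$, gives $|\Pi_h|\asymp\rho|D^l_h(t_0)|$ for $h\le k$. This proves the second bound, and also the first if $k=M_l$. If $k<M_l$, then $\rho^{-2}\lesssim A^l_{k+1}\lesssim|D^l_k|^{3/2}$ at $t_0$, so $|\Pi_k|\gtrsim\rho^{-1/3}$.

Fix $\delta>0$ so small that (6) gives $|\Pi_k|\ge100$ whenever $\rho\le2\delta$ and $\rho D$ is large.

*Step 3: flights.* We use an observation of Guckenheimer [18]. If an unforced orbit satisfies $x_k\neq0$ and $|x_n|\le|x_k|$ for $0\le k<n$, then $|(f^n)'(x_0)|\ge1$.

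To see this, split the orbit at the successive minima of $|x_k|$. It suffices to treat the case $|x_k|>|x_0|\ge|x_n|$ for $0<k<n$. If $|x_n|=|x_0|$, the derivative equals in modulus the multiplier of a repelling cycle. Otherwise, take the maximal interval around $x_0$ on which $|f^k(x)|>|x|>|f^n(x)|$ for $0<k<n$. At an endpoint $a$, an equality $|f^k(a)|=|a|$ implies $|f^n(a)|=|f^{n-k}(a)|\ge|a|$. Hence $|f^n(a)|=|a|$ in every case, and so $|(f^n)'(a)|>1$. The interval contains no critical point of $f^n$, and the minimum principle for negative Schwarzian derivative gives the claim.

It follows that there is $\delta_1\in(0,\delta)$ with this property for small $t$: a forced orbit that avoids $(-\delta,\delta)$ for $k\ge0$ steps and ends in $|x|\le\delta+\delta_1$ has derivative of modulus at least $1/2$. For large $k$ this is (F1). For bounded $k$ it follows from the observation by compactness, letting $t$ and $\delta_1$ tend to $0$.

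*Step 4: growth.* We drop the superscript $i$. Say that $(W,m)$ has *level* $L$ if

$$|D_m|\ge LD\ \text{ on } W,\qquad |x_m(W)|\ge L/D .$$

In case (a), Eq. (5) gives an initial level $L_0\to\infty$.

In case (b), it gives a level bounded below, and $x_m(W)$ lies within $O(1/D)$ of $x^j_{M_j}(t_0)$. Apply (6) once, with $\rho=\frac32|x^j_{M_j}(t_0)|$. We again reach a level $L_0\to\infty$, and $S$ changes by $O(1/(\rho D))=o(1)$.

Suppose now that the level is $L\ge L_0$. Iterate until the image first has length at least $\delta_1$ or meets $(-\delta,\delta)$. By (F1), this flight changes $S$ by $O(1/(LD))$, and it must end because the length grows exponentially. If the length is at least $\delta_1$, we stop.

Otherwise Step 3 applies. At the end of the flight we have $|D_m|\ge LD/2$, and the image has length at least $L/(4D)$. Here we allow a factor $1/2$ for the change of $S$ in Eq. (2).

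Let $\rho$ be the maximum of $|x|$ on the image, so that $L/(8D)\le\rho\le2\delta$. Keep a subinterval of $W$ on which $\rho/2\le|x_m|\le\rho$ and whose image has at least a quarter of the length. Now apply (6). The derivative becomes at least $50LD$ and the length at least $100L/(32D)$, so the new level is at least $2L$. This return changes $S$ by $O(1/(\rho LD))=O(L^{-2})$.

Since the level doubles each time, the total change of $S$ is $O(1/(L_0D)+L_0^{-2})=o(1)$. This justifies, inductively, the factors allowed above. The images are bounded, so the process stops. At that moment the image has length at least $\delta_1$, we have $|\dot x_m|\gtrsim D$, and $S$ has its original sign. Lemma 2 applies. ∎

We now prove part (I). Let $r$ be typical. Equation (4) implies $|\bar x_m|=\exp(o(m))$ and $\bar A_m=\exp(\chi m+o(m))$. Thus the unforced critical segments are regular and the series (3) converge.

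The map $y\mapsto\tau$ is circulant. Its eigenvalues are the values of

$$P(\zeta)=\sum_{k\ge1}\zeta^{k-1}/\bar D_k$$

at the $p$-th roots of unity. They are nonzero by an argument of Levin [19], which we recall. For complex $x$, put

$$Q(x)=\sum_{k\ge1}\frac{\zeta^{k-1}}{\bar D_k\,(x-\bar x_k)},\qquad (TQ)(x)=\sum_{f(w)=x}\frac{Q(w)}{(2w)^2}.$$

The function $Q$ is locally integrable in the plane. The operator $T$ sends $1/(x-b)$ to $[1/(x-f(b))-1/(x-c)]/(2b)$, and therefore $\zeta TQ=Q-P(\zeta)/(x-c)$.

If $P(\zeta)=0$ and $|\zeta|=1$, a change of variables gives $\int_\Omega|Q|\le\int_{f^{-1}\Omega}|Q|$ for a large disc $\Omega$. Since $f^{-1}\Omega$ is compactly contained in $\Omega$, the function $Q$ vanishes on an open set, and hence everywhere off $[-2,2]$. This is impossible, because $(x-c)Q(x)\to1$ as $x\to c$ vertically. So $y\mapsto\tau$ is invertible.

Next, there are times $m\to\infty$ with $\bar A_m\lesssim|\bar D_m|$. If there were not, then for each $C$ we would have $\bar A_{m+1}/\bar A_m\le1+1/(C|\bar x_m|)$ for all large $m$. Equidistribution and Eq. (4) would give

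$$\chi\le\int\big[\log(|x|+1/C)-\log|x|\big]\,d\mu .$$

The right side tends to $0$ as $C\to\infty$, a contradiction. By (F2), we may take these times to be multiples of $B$.

For such $m$, let $W=[0,\eta/|\bar D_m|]$ with $\eta$ small and fixed. If $\tau_l\ne0$, Lemma 1 gives, uniformly on $W$,

$$S^l_m\to\tau_l,\qquad |\dot x^l_m|\asymp|D^l_m|\asymp|\bar D_m|,\qquad A^l_m\lesssim|\bar D_m|. \tag{7}$$

Lemma 2 now gives windows whose kind is determined by the sign of $\tau_l$. This settles the case in which $\tau$ takes both signs.

For the other case we need close returns with a prescribed phase. We claim that, after a null set of $r$ is discarded, the following holds. For every $p$, every multiple $h$ of $B$ and either sign, there are times $N\to\infty$ with

$$N\equiv h\pmod p,\qquad \bar A_N\lesssim|\bar D_N|,\qquad \bar x_N\to0,\qquad \pm\bar x_N\bar D_N>0. \tag{8}$$

For integers $p,h,C,n$ and a sign, let $\mathcal E$ be the set of $c$ for which no $N\ge n$ satisfies all of $N\equiv h \pmod p$, $\bar A_N\le C|\bar D_N|$, $|\bar x_N|<1/n$ and the sign condition. From each of these countably many sets, discard the points that are not its Lebesgue density points.

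Let $c$ be a remaining typical parameter. Apply (7) to $y\equiv1$. This simply replaces $c$ by $c+t$, and it has $\tau=P(1)\ne0$. Along a subsequence, $m$ is constant modulo $Bp$ and the images $x_m(W)$ contain a fixed open interval. By (F2), this interval contains a point $\xi$ with $f^k(\xi)=0$ and $m+k\equiv h\pmod p$. The earlier iterates of $\xi$ are nonzero, since $0$ is not periodic.

Put $N=m+k$. While $x_m(t)$ crosses a small fixed neighbourhood of $\xi$, we have $A_N\le C|D_N|$ with a fixed $C$. Moreover $D_N$ keeps its sign, and $x_N$ crosses $0$ at speed $\asymp|\bar D_m|$. Hence, for this $C$, each $n$ and each sign, the fraction of $c+W$ lying outside $\mathcal E$ stays bounded below as $m\to\infty$. So $c$ is not a density point of $\mathcal E$, and therefore $c\notin\mathcal E$. This proves (8).

Now let $\tau_i$ and $\tau_j$ be nonzero and unequal, with $h=j-i$ a multiple of $B$. Take $N$ as in (8). For $t=O(|\bar x_N/\bar D_N|)$ we have $t\bar A_N\to0$. By Lemma 1, all critical segments of length $N$ are then regular, $D^l_N/\bar D_N\to1$, and

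$$x^l_N(t)=\bar x_N+(\tau_l+o(1))\bar D_N\,t .$$

Thus $x^i_N$ vanishes at some $t_0=-(1+o(1))\bar x_N/(\tau_i\bar D_N)$, which is positive for the right choice of sign in (8). At this parameter,

$$x^j_N=\big(1-\tau_j/\tau_i+o(1)\big)\bar x_N .$$

Since $|\bar x_N\bar D_N|\to\infty$, Lemma 3(b) applies with all $M_l=N$.

Finally, if $y\ne0$ has zero mean, then $\tau\ne0$ has zero mean and takes both signs. If $p$ is prime to $B$, any two phases have representatives congruent modulo $B$. The criterion can then fail only when all nonzero $\tau_l$ are equal. These sequences form $2^p-1$ lines, one for each nonempty support. Part (I) is proved.

We turn to the specific map considered in [3], for which $r=4$ and $c=-2$. Its critical point is not recurrent, so the collisions must be found in another way.

Let $b_l(t)$ be the periodic orbit that continues the fixed point $2$, and put $d_l=b_{l+1}+x^l_1$. If $d_l<0$, the critical orbit of phase $l$ escapes to infinity. If all $d_l\ge0$, each $g_l$ maps $[-b_l,b_l]$ into $[-b_{l+1},b_{l+1}]$. Differentiating $b_{l+1}=b_l^2-2+ty_l$ at $t=0$ gives

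$$\dot b_l=-\sum_{k\ge0}4^{-k-1}y_{l+k},\qquad \dot d_l=y_l+\dot b_{l+1}=\tau_l,\qquad \ddot d_l=-\frac12\sum_{k\ge0}4^{-k}\,\dot b_{l+1+k}^{\,2}<0 .$$

Boundedness for small $t>0$ is therefore equivalent to $\tau_l>0$ for all $l$, which we assume from now on. At an index where $y$ is least, this condition gives $\min y>\frac13\min y$. So all $y_l$ are positive, and $b_l<2$, as (F2) requires. Also $\|\tau-y\|_\infty\le\frac13\|y\|_\infty$ for every waveform, so $y\mapsto\tau$ is injective and $\tau$ has the same least period as $y$.

If $y$ is constant, we have the quadratic family. Tsujii [9] proved that $\sum_{k=1}^N1/D_k>0$ whenever its critical point has least period $N$. A creating window would contain such a parameter with $S_N<0$, so there is none.

Suppose then that $y$ has least period $p\ge2$. Let $\Psi_l$ be the Poincaré functions along the orbit $b_l$:

$$\Psi_l(0)=b_l,\qquad \Psi_l'(0)=-1,\qquad g_l(\Psi_l(v))=\Psi_{l+1}(2b_lv).$$

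They are entire in $v$, analytic in $t$, and equal to $2\cos\sqrt v$ at $t=0$. Write $-x^l_1=\Psi_{l+1}(v_l)$, where $v_l=\tau_lt+O(t^2)$. For $m\ge2$,

$$x^l_m=\Psi_{l+m}(Z^l_m),\qquad Z^l_m=v_l\prod_{k=1}^{m-1}2b_{l+k}. \tag{9}$$

In particular, if $m\to\infty$ and $4^{m-1}\tau_lt\to\theta^2$ with $\theta>0$, then

$$x^l_m\to2\cos\theta,\qquad 4^{1-m}|D^l_m|\to|\sin\theta|/\theta. \tag{10}$$

*Suppose first that some ratio $\tau_j/\tau_i$ is not an integer power of $4$.* Then $\beta=\sqrt{\tau_j/\tau_i}$ and $1/\beta$ are not both dyadic rationals. After exchanging $i$ and $j$ if necessary, we assume that $\beta$ is not.

For large $N\equiv j-i\pmod p$, Eq. (10) provides $t_0$ with $x^i_N=0$ and $4^{N-1}\tau_it_0\to\pi^2/4$. The points $x^i_1,\dots,x^i_{N-1}$ have modulus at least $1$, and $D\asymp4^N$. For a fixed large $k_0$, every critical segment of length $N-k_0$ also stays in $|x|\ge1$ and has derivative $\asymp D$. We use these segments for $l\ne i,j$.

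For phase $j$ and each fixed integer $k$, Eq. (10) gives

$$|D^j_{N+k}|/D\to2^k\,|\sin(2^{k-1}\beta\pi)|/\beta .$$

These limits are nonzero. They are unbounded as $k\to\infty$, because the doubling orbit of a non-dyadic number cannot converge to $0$ modulo $1$.

Take $M_j=N+k$, with $k\to\infty$ slowly through values along which the limits diverge. For $N-k_0\le m\le M_j$, both $|D^j_m|$ and $A^j_m$ are then $4^{N+o(N)}$. So the segment is regular, and Lemma 3(a) applies.

*Suppose instead that $\tau_l=4^{e_l}\tau_0$ with integers $e_l$, for $0\le l<p$.* All critical orbits now coincide to leading order after a shift of time, and we must show that they separate at a higher order.

Put $h_l=l-e_l$. The ratio $\gamma_{l,n}(t)=Z^l_{n-e_l}/Z^0_n$ is analytic, equals $1$ at $t=0$, and depends on $n$ only modulo $p$. As long as $Z^0_n$ lies in a small neighbourhood of $[0,\pi^2/4]$, Eq. (9) gives

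$$x^l_{n-e_l}=H_{l,n}(x^0_n),\qquad H_{l,n}(x)=\Psi_{n+h_l}\big(\gamma_{l,n}\Psi_n^{-1}(x)\big). \tag{11}$$

The map $H_{l,n}$ is analytic in $(x,t)$ near $[0,2]\times\{0\}$. It is the identity at $t=0$, and it sends $b_n$ to $b_{n+h_l}$.

The points $\xi\in(0,2)$ whose unforced orbits land on $-1$ are dense in $(0,2)$. Each has an analytic continuation $\xi_n(t)$ at phase $n$, which lands on the periodic orbit continuing $-1$. Define

$$\Delta_{l,n,\xi}(t)=H_{l,n}(\xi_n)-\xi_{n+h_l}.$$

We claim that some $\Delta_{1,n,\xi}$ is not identically zero. Assume the contrary, and write $h=h_1$ and $H_{1,n}(x)=x+tY_n(x)+O(t^2)$. At $t=0$ we then have

$$\dot\xi_{n+h}-\dot\xi_n=Y_n(\xi),\qquad \dot b_{n+h}-\dot b_n=Y_n(2).$$

For small $\xi$, the point $\xi^*=2-\xi^2$ also lands on $-1$, and $g_n(\xi_n)=-\xi^*_{n+1}$. Differentiate this identity at phases $n+h$ and $n$, and subtract:

$$2\xi Y_n(\xi)+y_{n+h}-y_n=-Y_{n+1}(\xi^*).$$

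Letting $\xi\to0$ gives $\tau_{n+h}=\tau_n$ for all $n$, so $p$ divides $h$. The vanishing of $\Delta$ now forces $\gamma_{1,n}\equiv1$, and hence $x^1_{n-e_1}\equiv x^0_n$. Since all $y_l$ are positive, these are polynomials in $t$ of degrees $2^{n-e_1-1}$ and $2^{n-1}$. Thus $e_1=0$ and $h=1$, which contradicts $p\ge2$. The claim follows.

Fix $\xi$ and a residue of $n$ modulo $p$ as in the claim, and abbreviate $\Delta_{l,n,\xi}$ to $\Delta_l$. Let $j$ be a phase for which $\Delta_j$ vanishes to the least order $\nu\ge1$ at $t=0$. For large $n$ in the residue class, choose $k\equiv j-n\pmod p$ with $2^k\asymp4^{\nu n}/n$. We work with $t\asymp4^{-n}$, so that $kt=o(1/n)$.

For any phase $a$, pull $0$ back through the first $k$ steps of the orbit of $\xi_a$, using the inverse branches along that orbit. Call the resulting point $\xi_a+w_a$. The branch $x\mapsto-\sqrt{x+2}$ contracts $[-3/2,0]$ into its interior, and only boundedly many other branches are used. Hence the pulled-back points are bounded away from $0$ and lie within $O(t)$ of their positions at $t=0$.

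Each backward step divides the difference between the two orbits by the sum of the two new points. It follows that

$$w_a=(1+O(kt))\,w,\qquad |w|\asymp2^{-k},$$

where $w$ is the value at $t=0$ and does not depend on $a$. The forward derivative along these $k$ steps is $\asymp2^k$.

By Eq. (10) there is $t_0$, with $4^nt_0$ tending to a positive limit, at which $x^0_n=\xi_n+w_n$. Then $x^0_{n+k}=0$ and $D\asymp4^n2^k$. Equation (11) gives

$$x^l_{n-e_l}=\xi_{n+h_l}+w_{n+h_l}+\Delta_l(t_0)+O(kt_02^{-k}).$$

Here $2^k\Delta_l(t_0)=O(1/n)$ for all $l$, and $2^k|\Delta_j(t_0)|\asymp1/n$.

Put $M_l=n+k-e_l$, and apply Lemma 1 and the mean value theorem along the last $k$ steps. All critical segments stay away from $0$ before their last point, so they are regular. They satisfy $|D^l_{M_l}|\asymp D$, and $|x^j_{M_j}|\asymp1/n$. Lemma 3(b) therefore applies with $i=0$.

In both cases the windows lie within $D^{-2}=o(t_0)$ of $t_0$, and $t_0$ is asymptotic to a geometric sequence of ratio $4^{-p}$. This completes the proof of the Theorem. ∎

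As an example, take the period-2 waveform $\{a,0.2\}$ of [3], with $r=4$. Its two sums are

$$\tau_0=\frac{14a-0.8}{15},\qquad \tau_1=\frac{2.8-4a}{15}.$$

Weak forcing keeps the critical orbits bounded exactly when $2/35<a<7/10$. For every $a$ in this range except $a=0.2$, creating and destroying windows both occur at amplitudes of order $16^{-n}$ for all large $n$. At $a=0.2$ there is no creating window.

The creation of orbits here may look surprising. When all $\tau_l$ are positive, every critical value moves inward, which in the unforced family only destroys orbits. Equation (5) gives the reason. When one critical orbit passes through the critical point of another phase, the sum $S$ acquires a pole and so takes both signs. This interaction of two critical points is the mechanism proposed by Dawson, Grebogi and Koçak [6]. However, the reversed sign is obtained only on a parameter interval of length of order $D^{-2}$, which could lie inside a periodic window. Conditions (a) and (b) of Lemma 3 rule this out, and we verified them along the given waveform without perturbing it.

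In conclusion, the anomalous response that the master-slave scheme allows is unavoidable at $r=4$ for every non-constant waveform with bounded critical orbits, however weak the forcing. It also occurs at almost every chaotic $r$ under the explicit conditions of part (I). We have not decided the non-constant waveforms that fail those conditions, which form $2^p-2$ lines when $p$ is prime to $B$, nor the remaining null set of $r$.
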